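# Sharp existence and uniqueness for the collision-induced fragmentation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct mass-conserving solutions of the continuous collision-induced fragmentation equation for symmetric collision kernels of arbitrary growth. The daughter distribution may be non-integrable, and no superlinear moment of the initial datum is needed. For kernels comparable to $x^ay^b+x^by^a$, $a\le b$, and self-similar daughter distributions, we give necessary and sufficient conditions for existence. We prove that solutions are unique without extra moment conditions when $a<1$, and that this can fail for every $a\ge1$. When $a+b<1$, all the mass shatters at one finite time, at a rate which we determine when $b>0$.

## 1. Setting and results

We study

$$\partial_tu=G-ru,\qquad u(0)=u^{\rm in}\ge0,\tag{1}$$

where

$$G(t,z)=\iint\beta(z,x,y)\Phi(x,y)u(t,x)u(t,y)\,dx\,dy,\qquad r(t,x)=\int\Phi(x,y)u(t,y)\,dy .$$

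Sizes range over $(0,\infty)$. The collision kernel $\Phi\ge0$ is measurable and symmetric. The daughter distribution $\beta\ge0$ is measurable, vanishes for $z>x$, and satisfies $\int_0^xz\beta\,dz=x$. We call $x$ the *parent* and $y$ the *partner*. This is the equation of Giri, Jaiswal and Laurençot [GJL], where $\beta$ is denoted by $\beta_*$.

Write $X_p=L^1((0,\infty),x^pdx)$ and $M_p(t)=\int x^pu(t,x)\,dx$. We always assume $0<\rho:=M_1(0)<\infty$. In double integrals, $uu$ stands for $u(t,x)u(t,y)$.

The rescaled daughter distribution $B_{x,y}(\xi)=x\beta(\xi x,x,y)$ satisfies $\int_0^1\xi B_{x,y}\,d\xi=1$. Our hypothesis on it, for some $k\in[0,1]$, is uniform integrability:

$$\omega(\varepsilon):=\sup_{x,y}\ \sup_{S\subset(0,1),\,|S|\le\varepsilon}\int_S\xi^kB_{x,y}(\xi)\,d\xi\longrightarrow0\quad\text{as }\varepsilon\to0.\tag{$U_k$}$$

It implies $(U_1)$ and $E:=\omega(1)<\infty$. We call $\beta$ *self-similar* if $B_{x,y}=B$ does not depend on $(x,y)$. In that case $(U_k)$ just says that $\int_0^1\xi^kB\,d\xi<\infty$. The power law is $B=(\nu+2)\xi^\nu$, $\nu>-2$.

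**Definition.** A *solution* on $I=[0,T)$ or $[0,T]$, $T>0$, is a measurable $u\ge0$ such that, for all $t\in I$ and $R>0$,

$$M_1(t)=\rho,\qquad\int_0^t\!\!\int_0^Rxru<\infty,\qquad u(t)+\int_0^tru\,d\tau=u^{\rm in}+\int_0^tG\,d\tau\quad\text{a.e.}\tag{2}$$

Solutions thus conserve mass by definition. Every mass-conserving weak solution in the sense of [GJL] or [GL] is a solution. Indeed, those definitions require $\int_0^t\int x^kru<\infty$ for some $k\in[0,1)$ and allow all test functions in $C_c^\infty(0,\infty)$.

### Previous results

Put $\lambda=a+b$. To my knowledge, the best previous results for (1) are the following. The first two concern $\Phi=x^ay^b+x^by^a$ with $a\le b\le1$.

* **Giri and Laurençot [GL]** assume that $B_{x,y}$ is bounded in some $L^p(0,1)$, $p>1$. For $a\ge0$ and data in $X_0\cap X_1$, they prove existence, globally if $\lambda\ge1$. For $\lambda<1$ they show that the lifespan is finite. They prove uniqueness among solutions with $M_{1+b}\in L^1(0,t)$. For $a<0$ they prove non-existence for power laws with $\nu\in(-1,0]$ and data with a superlinear moment.

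* **Giri, Jaiswal and Laurençot [GJL]** treat non-integrable $\beta$. Their main theorem gives existence, globally if $\lambda\ge1$, when $u^{\rm in}\in X_{k_0}\cap X_{1+k_0}$ and $\sup_{x,y}\int\xi^{k_0}B_{x,y}^p<\infty$, for some $p>1$ and some $k_0\in(0,1)$ with $k_0\le a$. Uniqueness holds among solutions with $M_{1+k_0+b}\in L^1(0,t)$. Non-existence is proved for power laws with $\nu\le-1$, $a<-\nu-1$ and $\lambda<1$.

* **Ali [A]** allows arbitrary growth, but only for product kernels $\psi(x)\psi(y)$ with $\psi$ nondecreasing and $\psi(x)\le Cx^\ell$ near $0$, $\ell>0$. Here $\beta$ is as in [GL], and the datum must lie in $X_0$ and integrate an additional dissipative weight. Solutions are global for $\ell>1/2$.

Related results are known for the discrete equation without growth conditions [AL] and for the model with mass transfer [AGL, JG].

### New results

**Theorem 1 (existence).** Let $0\le a\le b$ and $0\le k\le\min\{a,1\}$. Assume $(U_k)$, and assume that for each $R>0$ there is $C_R$ with

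$$\Phi(x,y)\le C_R(x^ay^b+x^by^a)\quad\text{on }(0,R)^2.\tag{3}$$

If $a=0$, assume also that

$$\Phi(x,y)\le C\big(y+\Phi(x',y)\big)\quad\text{for }x<1,\ y>2,\ x'<y/2.\tag{4}$$

Then every $u^{\rm in}\in X_k\cap X_1$ has a solution $u\in C([0,T_*);X_k\cap X_1)$, for some $T_*\in(0,\infty]$. If $\lambda\ge1$, then $T_*=\infty$. If $T_*<\infty$, then $M_k(t)\to\infty$ as $t\uparrow T_*$. For $k<1$, $u$ is a mass-conserving weak solution in the sense of [GJL] (with $k_0=k>0$) or [GL] ($k=0$).

The hypothesis of [GJL] bounds $\xi^{k_0}B_{x,y}$ in $L^p(0,1)$, so it implies $(U_{k_0})$. Theorem 1 therefore removes from the main theorem of [GJL] the moment of order $1+k_0$, the special form of $\Phi$, and every growth restriction on $\Phi$. It also contains the global existence theorems of [GL] and [A].

Examples of kernels now covered, with global solutions, are $\sqrt{xy}\,e^{xy}$ and the sedimentation kernel $(x^{1/3}+y^{1/3})^2|x^{2/3}-y^{2/3}|$.

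The remaining results concern kernels satisfying

$$\kappa^{-1}(x^ay^b+x^by^a)\le\Phi(x,y)\le\kappa(x^ay^b+x^by^a)\tag{K}$$

for some $\kappa\ge1$ and arbitrary real $a\le b$. Such kernels satisfy (3), and also (4) when $a=0$. Put $\alpha=\min\{a,1\}$.

**Theorem 2 (exact existence criterion).** Assume (K) and $(U_1)$. If a solution exists on some time interval, then $a\ge0$, $u^{\rm in}\in X_\alpha$, and $M_\alpha$ is locally bounded. If $\beta$ is self-similar, a solution exists on some time interval **if and only if**

$$a\ge0,\qquad\int_0^1\xi^aB(\xi)\,d\xi<\infty,\qquad\int_0^1x^au^{\rm in}(x)\,dx<\infty .$$

For power laws, the second condition reads $a>-\nu-1$. This settles the critical case $a=-\nu-1$ and the case $a<-\nu-1$, $\lambda\ge1$, which [GJL] does not cover.

**Theorem 3 (uniqueness threshold).** Assume (K) with $a\ge0$.

1. Assume $(U_\alpha)$ and $u^{\rm in}\in X_q$ for some $q\ge1$ with $q>a$. Then there is at most one solution on any time interval. In particular, **for $a<1$ uniqueness holds for every datum of finite mass.**
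2. If $a\ge1$, there are a daughter distribution with $\sup_{x,y}\|B_{x,y}\|_\infty<\infty$ and a datum in $X_0\cap X_1$ with two distinct solutions in $C([0,\infty);X_0\cap X_1)$.

Part 2 includes the kernel $2xy$, which lies in the class of [GL] and [GJL].

**Theorem 4 (complete shattering).** Assume (K) with $a\ge0$ and $\lambda<1$. Assume $(U_a)$ and $u^{\rm in}\in X_a\cap X_1$. Then the unique maximal solution has a finite lifespan $T_*$, and

$$\lim_{t\uparrow T_*}\int_R^\infty xu(t,x)\,dx=0\quad\text{for every }R>0.$$

If $b>0$, then $M_2(t)$ lies between two positive multiples of $(T_*-t)^{1/(1-\lambda)}$ on $[T_*/2,T_*)$.

Shattering was studied for product kernels in [EP], by reduction to a linear equation.

**Methods and credit.** We use the weak $L^1$ compactness method of Stewart [S] and the monotonicity of tails from [EP, GL]. Dissipation at large sizes is used for product kernels in [A]. Our key estimate (8) combines it with the symmetry of $\Phi$ alone. Moment production from a lower bound on $M_a$ follows [AGL, JG], but is proved here for every solution. The time weights in the uniqueness proof are in the spirit of Kato [Ka]. The counterexample rests on a cascade coming from infinite sizes, reminiscent of [DTW].

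Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Estimates valid for every solution

By $(U_1)$ we can fix $\theta\in(0,1)$ such that $\int_0^\theta\xi B_{x,y}\,d\xi\ge\frac12$ for all $x,y$. Define

$$H(t,R)=\int_R^\infty xu\,dx,\qquad F(t,R)=\iint_{x>R}\Big(\int_0^Rz\beta(z,x,y)\,dz\Big)\Phi uu,$$

$$\gamma_p(x,y)=\int_0^1|\xi^{p-1}-1|\,\xi B_{x,y}(\xi)\,d\xi\ \ge\ \tfrac12|\theta^{p-1}-1| .$$

**Lemma 5.** Let $u$ be a solution on $I$, and let $s<t$ belong to $I$. Then

$$H(s,R)-H(t,R)=\int_s^tF(\tau,R)\,d\tau\ge\frac12\int_s^t\!\!\int_R^{R/\theta}xru,\tag{5}$$

$$\int_I\int_R^\infty x^pru\le C_pR^{p-1}H(0,R)\qquad(p<1).\tag{6}$$

With $N_p=\int_s^t\iint\gamma_px^p\Phi uu$, the following identities hold in $[0,\infty]$:

$$M_p(s)=M_p(t)+N_p\quad(p>1),\qquad M_p(t)=M_p(s)+N_p\quad(p<1).\tag{7}$$

Moreover $u\in C(I;X_1)$, and there is $t_0>0$ such that each $M_p$, $p\in\mathbb R$, has a positive lower bound on $[0,t_0]$.

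*Proof.* Tonelli's theorem gives $\int_0^RzG=\int_0^Rxru+F(\cdot,R)$. Integrate the equation in (2) against $x\mathbf 1_{(0,R)}$ and cancel the finite loss term. By mass conservation, this gives the equality in (5). The inequality follows from the choice of $\theta$.

Apply (5) at the points $R\theta^{-j}$, $j\ge0$, multiply by $(R\theta^{-j})^{p-1}$, and sum. This gives (6).

For $p>1$, integrate $H(s,R)=H(t,R)+\int_s^tF$ against $|p-1|R^{p-2}dR$. For $p<1$, do the same with $\rho-H(t,R)=\rho-H(s,R)+\int_s^tF$. All terms are nonnegative, so Tonelli's theorem gives (7).

By (2), $u$ is continuous with values in $L^1((0,R),x\,dx)$. Since $H(t,R)\le H(0,R)$, it is continuous in $X_1$. Hence some compact subset of $(0,\infty)$ carries mass at least $\rho/2$ for all small $t$, which proves the last claim. ∎

By the symmetry of $\Phi$ and (6) with $p=0$,

$$\int_I\iint_{y>R}\Phi uu=\int_I\int_R^\infty ru\le\frac{C\,H(0,R)}R.\tag{8}$$

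So collisions with a large partner are rare, however fast $\Phi$ grows.

Let $Q_R(u)$ denote the right side of (1) with $\Phi$ replaced by $\Phi\mathbf 1_{(0,R)^2}$.

**Lemma 6.** Assume $(U_k)$. For every solution and every $R\ge1$,

$$\int_I\int_0^Rz^k\,\big|G-ru-Q_R(u)\big|\,dz\,dt\le C\,H(0,R),\tag{9}$$

where $C$ depends only on $k$, $\theta$ and $E$.

*Proof.* Collisions with $x<R<y$ contribute at most $(E+1)R^k$ times the left side of (8). Collisions with $x>R$ contribute only to the gain term. For $k=1$ their contribution is $\int_IF\le H(0,R)$. For $k<1$ it is at most $E\int_I\int_R^\infty x^kru$, and (6) applies. Finally, $R^{k-1}\le1$. ∎

## 3. Proof of Theorem 1

We assume the hypotheses of Theorem 1 throughout this section. Since $0\le k\le a\le b$, condition (3) gives, after changing $C_R$,

$$\Phi(x,y)\le C_R\,y^k\quad\text{on }(0,R)^2.\tag{10}$$

**Lemma 7.** Let $u\in C(I;X_k)$ be a solution with $M_k(0)+\rho\le A$. Let $T_0<\infty$ be arbitrary if $\lambda\ge1$, and let $T_0=c/A$ otherwise, for a suitable $c>0$ independent of $u$ and $A$. Then $M_k\le C(A,T_0)$ on $I\cap[0,T_0]$.

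*Proof.* Put $m_p=\int_0^1x^pu\,dx$, so that $M_k\le m_k+\rho$. By (9) with $R=1$ and by (3),

$$m_k(t)\le CA+C\int_0^t(m_{k+a}m_b+m_{k+b}m_a)\,d\tau\le CA+C\int_0^tm_km_\lambda\,d\tau .$$

The last step is Hölder's inequality: both pairs of indices lie in $[k,\lambda]$ and have sum $k+\lambda$. If $\lambda\ge1$, use $m_\lambda\le\rho$ and Gronwall's lemma. Otherwise use $m_\lambda\le m_k$ and compare with the equation $Y'=CY^2$. ∎

**Proposition 8.** Let $u_n$ be solutions on $[0,T]$ that are uniformly bounded in $X_k$, and suppose $u_n(0)\to u^{\rm in}$ in $X_k\cap X_1$. Then, along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $X_k\cap X_1$ for every $t\in[0,T]$, where $u\in C([0,T];X_k\cap X_1)$ is a solution with datum $u^{\rm in}$.

*Proof.* All constants are independent of $n$.

*Step 1: large sizes and time regularity.* Put $\varepsilon(R)=\sup_nH_n(0,R)$, which tends to $0$ as $R\to\infty$. For $R\ge1$, (5) and (8)–(10) give

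$$\int_R^\infty(x^k+x)u_n(t)\,dx\le2\varepsilon(R),\qquad\|u_n(t)-u_n(s)\|_{X_k}\le C\varepsilon(R)+C_R|t-s|,\tag{11}$$

$$\int_0^T\!\!\int_0^Rx^kr_nu_n\le C_R.\tag{12}$$

*Step 2: small parents.* We claim that

$$J(\delta):=\sup_n\int_0^T\!\!\int_0^\delta x^kr_nu_n\longrightarrow0\quad\text{as }\delta\to0.$$

If $a>0$, split the partners at $R\ge1$. For $\delta<1$, (3) and (8) give $J(\delta)\le C_R\delta^a+C\varepsilon(R)$, and the claim follows.

Now let $a=0$, so that $k=0$. Choose $R_0\ge1$ with $\inf_n\int_0^{R_0}xu_n(0)>0$. By (5), $\int_0^{R_0}u_n(t)\ge c$ for all $t$. For $y>2R_0$, average (4) over $x'\in(0,R_0)$ with weight $u_n(t,x')$. For $y<2R_0$, use (10). This gives

$$r_n(t,x)\le\bar r_n(t):=C\Big(1+\int_1^\infty r_nu_n\,dy\Big)\qquad(x<1).$$

By (8), $\Lambda_n(t):=E\int_0^t\bar r_n\le C$. By (8) and (12), $\int_0^T\int_0^\infty r_nu_n\le C$.

Fix $\delta\in(0,1)$ and set $\eta_j(t)=\int_0^{\delta^j}u_n(t)\,dx$. A parent larger than $\delta^j$ produces at most $\omega(\delta)$ fragments smaller than $\delta^{j+1}$. Hence

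$$\eta_{j+1}(t)\le A_\delta+\int_0^t\eta_j\,d\Lambda_n,\qquad A_\delta:=\sup_n\int_0^\delta u_n(0)\,dx+C\omega(\delta).$$

By induction, $\eta_j\le A_\delta e^{\Lambda_n}+C\Lambda_n^j/j!$. Take $j$ large and then $\delta$ small. Since $A_\delta\to0$, this shows that $\sup_{n,t}\int_0^{\delta'}u_n(t)\to0$ as $\delta'\to0$. The claim follows because $\int_0^T\bar r_n\le C$.

*Step 3: compactness.* For measurable $S$ we have $\int_Sz^k\beta\,dz\le x^k\omega(|S|/x)$. Hence, for $\delta<1<R$, (9)–(11) give

$$\int_Sx^ku_n(t)\le\int_Sx^ku_n(0)+C\varepsilon(R)+EJ(\delta)+C_R\,\omega(|S|/\delta).$$

Let $|S|\to0$, then $\delta\to0$ and $R\to\infty$. This shows that the functions $x^ku_n(t)$ are uniformly integrable.

By (11), the Dunford–Pettis theorem and a diagonal argument, a subsequence converges weakly in $X_k\cap X_1$ for every $t$. The limit $u$ is nonnegative, has mass $\rho$, and satisfies (11). In particular $u\in C([0,T];X_k\cap X_1)$.

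*Step 4: the equation.* Let $\varphi$ be measurable, supported in $(0,L)$ with $L\ge1$, and such that $0\le\varphi(x)\le x^k$. Let $R>L$. By (10),

$$\int\varphi\,Q_R(u_n)=\iint_{(0,R)^2}\psi\,u_nu_n,\qquad|\psi(x,y)|\le C_Rx^ky^k,$$

with $\psi$ independent of $n$. Such integrals converge for each $t$. Indeed, $x^{-k}\int_0^R\psi u_n\,dy$ converges boundedly and pointwise in $x$, so Egorov's theorem and uniform integrability apply. By dominated convergence in time and (9),

$$\Big|\int\varphi\,(u(t)-u^{\rm in})-\int_0^t\!\!\int\varphi\,Q_R(u)\Big|\le C\varepsilon(R).\tag{13}$$

The same argument, applied to (12), gives $\int_0^T\iint_{x<L,\,y<R}x^k\Phi uu\le C_L$ for every $R$. Hence $\int_0^T\int_0^Lx^kru<\infty$. Now let $R\to\infty$ in (13), using monotone convergence separately for the gain and loss terms. Since $\varphi$ and $L$ are arbitrary, (2) follows. ∎

*Proof of Theorem 1.* By (10), the gain and loss terms are bounded quadratic maps on $L^1((0,n),x^kdx)$. For large $n$, solve $\partial_tu=G_+-ru$ in this space by the Picard–Lindelöf theorem, with datum $u^{\rm in}\mathbf 1_{(0,n)}$. The integrating factor $\exp\int_0^tr$ shows that the solution $u_n$ is nonnegative, so $G_+=G$. Mass is conserved because $x\le n^{1-k}x^k$ is an admissible test function.

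Fragments are smaller than their parent, so $u_n$, extended by zero, solves (1) with the full kernel $\Phi$. Take $A=M_k(0)+\rho$ in Lemma 7. Then the $u_n$ exist on $[0,T_0]$ and are uniformly bounded in $X_k$. Proposition 8 gives a solution on $[0,T_0]$.

Restart at $T_0$ and iterate. If $\lambda\ge1$, take steps of length $1$. If $\lambda<1$, the step starting at time $t$ has length $c/(M_k(t)+\rho)$. The steps can then accumulate at a finite time $T_*$ only if the nondecreasing function $M_k$ tends to infinity.

Finally, if $k<1$, then (6) and Step 4 give $\int_0^t\int x^kru<\infty$. So (1) holds in integrated form in $X_k$, and it can be tested against every $\varphi$ with $|\varphi|\le Cx^k$. This includes the test functions of [GJL] and [GL]. ∎

## 4. Proof of Theorem 2

Let $u$ be a solution, and put $h(t,R)=\rho-H(t,R)$. This function is nondecreasing in both variables. Fix $R_0$ with $h(0,R_0)>0$.

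*The case $a<0$ is impossible.* By (K) and Lemma 5, $r\ge\kappa^{-1}x^aM_b\ge cx^a$ on $[0,t_0]$. Set

$$R_j=\theta^jR_0,\qquad s_j=\frac{j\,t_0}{j+1},\qquad h_j=h(s_j,R_j).$$

For $\tau\in[s_{j-1},s_j]$, the mass in $(R_j,R_{j-1})$ is at least $h_{j-1}-h_j$. So (5) gives

$$h_j\ge A_j(h_{j-1}-h_j),\qquad A_j=\frac{c\,\theta^{ja}}{j(j+1)} .$$

Since $a<0$, we have $\sum_j1/A_j<\infty$. Therefore $h_j\ge h_0\prod_{i\ge1}(1+1/A_i)^{-1}>0$ for all $j$. This contradicts $h_j\le h(t_0,R_j)\to0$.

*The case $0\le a<1$.* By (7), $M_a$ is nondecreasing. If $M_a(t_1)=\infty$ for some $t_1\in[0,T)$, then $r\ge\kappa^{-1}x^bM_a=\infty$ on $[t_1,T)$. This contradicts (2) with $R=R_0$. So $M_a$ is finite and locally bounded on $[0,T)$.

If $\beta$ is self-similar and $\int\xi^aB=\infty$, then $\gamma_a\equiv\infty$. In that case (7) gives $M_a(t)=\infty$ for all $t>0$, which is impossible.

*The case $a\ge1$.* All the stated conditions hold automatically.

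This proves necessity. Sufficiency is Theorem 1 with $k=\alpha$. ∎

## 5. Uniqueness

**Lemma 9.** Assume $(U_1)$ and (K) with $b>0$. Every solution satisfies $M_p(t)<\infty$ for all $p\ge1$ and $t>0$. If $M_a\ge\mu>0$ on $[0,t]$ and $p>q\ge1$, then

$$M_p(t)\le C\,M_q(0)\,(\mu t)^{-(p-q)/b},\tag{14}$$

where $C$ depends only on $p,q,b,\kappa,\theta$.

*Proof.* By (K) and Lemma 5, $r\ge cx^b$ on $[0,t_0]$. Then (6) with $p=1-b/2$ shows that $M_{1+b/2}$ is finite for almost every $t\in(0,t_0)$. By monotonicity it is finite for all $t>0$.

Suppose $p>1$ and $M_p$ is finite for all $t>0$. Then (7) gives $\int_s^{t_0}M_{p+b}<\infty$ for every $s\in(0,t_0)$. So $M_{p+b}$ is also finite for all $t>0$. The first claim follows by induction and interpolation.

For the second claim we may assume $M_q(0)<\infty$. By (7), Hölder's inequality and $M_q\le M_q(0)$,

$$M_p'\le-c\mu M_{p+b}\le-c\mu\,M_q(0)^{-b/(p-q)}M_p^{1+b/(p-q)}\quad\text{a.e. on }(0,t).$$

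Integration gives (14). ∎

*Proof of Theorem 3(1).* Let $u$ and $\tilde u$ be solutions with the same datum. Both are continuous in $X_1$ and remain in $X_q$. It therefore suffices to prove that they agree for a short time, since the argument can be restarted at the supremum of the times up to which they agree.

Put $v=u-\tilde u$ and $D_p=\int x^p|v|\,dx$. We use the decomposition

$$u(x)u(y)-\tilde u(x)\tilde u(y)=v(x)u(y)+\tilde u(x)v(y).\tag{15}$$

By Theorem 2, $M_\alpha$ and $\tilde M_\alpha$ are bounded for short times. If $b=0$, then $\alpha=0$ and $\Phi$ is bounded. So $D_0(t)\le C\int_0^tD_0$ and $v=0$. Assume from now on that $b>0$.

Set $e(p)=(p-q)_+/b$. By Lemmas 5 and 9, on some interval $(0,t_0]$ with $t_0\le1$,

$$M_p+\tilde M_p\le C_p\,t^{-e(p)}\qquad(p\ge\alpha).$$

In particular, the nondecreasing function

$$D(t)=\sup_{0<s\le t}\big[D_\alpha(s)+D_q(s)+sD_{q+b}(s)\big]$$

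is finite. By interpolation, $D_p\le t^{-e(p)}D$ for $\alpha\le p\le q+b$. We shall prove that $D(t)\le Ct^\sigma D(t)$ for some $\sigma>0$.

*Low moments.* Let $p\in\{\alpha,a\}$. Since $\int z^p\beta\,dz\le Ex^p$, (15) gives

$$D_p(t)\le C\int_0^t\big(D_{p+a}M_b+D_{p+b}M_a+\tilde M_{p+a}D_b+\tilde M_{p+b}D_a\big)\,ds .$$

The function $e$ is convex and nondecreasing, and $q>a$ gives $e(a)=0$ and $e(a+b)<1$. Therefore

$$e(p+a)+e(b)\le e(a)+e(p+b)\le e(a+b)<1 .$$

With $\sigma=1-e(a+b)$, we obtain

$$D_\alpha+D_a\le Ct^\sigma D.\tag{16}$$

After decreasing $\sigma>0$ if necessary, we also have

$$t^{-a/b}D_b\le Ct^{\sigma-1}D.\tag{17}$$

For $a=b$ this is (16). For $a<b$ it holds because $a/b+e(b)=\max\{a,\,a+b-q\}/b<1$.

*High moments.* Let $p=q+jb$ with $j\in\{0,1\}$. On compact subintervals of $(0,t_0]$, the gain and loss terms of both solutions are bounded in $X_p$. We may therefore multiply the equation for $v$ by $x^p\operatorname{sign}v$ and integrate. By (15), for almost every $t$,

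$$\begin{aligned}D_p'&\le-\iint\gamma_px^p\Phi\,|v(x)|\,u(y)+2\iint x^p\Phi\,\tilde u(x)\,|v(y)|\\&\le-c_pD_{p+b}+C\big(\tilde M_{p+a}D_b+\tilde M_{p+b}D_a\big),\end{aligned}$$

where $c_1=0$ and $c_p>0$ for $p>1$. Here we used the lower bound on $M_a$ from Lemma 5. Since $e(p+a)=j+a/b$ and $e(p+b)=j+1$, (16) and (17) give

$$D_p'\le-c_pD_{p+b}+Ct^{\sigma-1-j}D.\tag{18}$$

Both solutions tend to $u^{\rm in}$ in $X_q$ as $t\to0$. Indeed, $M_q(t)\le M_q(0)$ implies

$$\|u(t)-u^{\rm in}\|_{X_q}\le2\int x^q(u^{\rm in}-u(t))_+\,dx,$$

and the right side tends to $0$ by continuity in $X_1$ and dominated convergence. So (18) with $j=0$ yields $D_q\le Ct^\sigma D$.

For $j=1$, use $2\zeta-c\zeta^2\le1/c$ with $\zeta=tx^b$:

$$(t^2D_{q+b})'\le2tD_{q+b}-ct^2D_{q+2b}+Ct^\sigma D\le c^{-1}D_q+Ct^\sigma D\le Ct^\sigma D .$$

Since $t^2D_{q+b}\to0$ as $t\to0$, it follows that $tD_{q+b}\le Ct^\sigma D$.

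Adding the three bounds gives $D(t)\le Ct^\sigma D(t)$. Hence $D(t)=0$ for small $t$. ∎

## 6. Non-uniqueness: proof of Theorem 3(2)

Let $1\le a\le b$. Put $S_0=\bigcup_{j\in\mathbb Z}[4^j,2\cdot4^j)$ and $S_1=(0,\infty)\setminus S_0$. Define

$$\beta(z,x,y)=\frac{x}{z^2\log2}\,\mathbf 1_{S\cap(x/8,\,x/2)}(z),\qquad S=\begin{cases}S_0&\text{if }x,y\in S_0,\\ S_1&\text{otherwise.}\end{cases}$$

Each set $S_i\cap(x/8,x/2)$ has measure $\log2$ with respect to $dz/z$. Hence $\int z\beta\,dz=x$. Also $B_{x,y}\le64/\log2$, so $(U_0)$ holds.

Fix $0<\gamma<1/\lambda$, and set

$$g(x)=x^{-2}(\log x)^{-1-\gamma}\,\mathbf 1_{\{x>3\}},\qquad u^{\rm in}=g\mathbf 1_{S_0}\in X_0\cap X_1 .$$

In the variable $\log x$, the sets $S_0$ and $S_1$ consist of alternating intervals of equal length. So there is $c_0>0$ such that

$$\int_{S_i\cap(R,\infty)}xg\,dx\ge4c_0(\log R)^{-\gamma}\qquad(R\ge3,\ i=0,1).\tag{19}$$

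**The first solution.** If $u$ vanishes on $S_1$, so do the gain and loss terms. Hence the approximations in the proof of Theorem 1, with $k=0$, vanish on $S_1$. That construction gives a global solution vanishing on $S_1$.

**The second solution.** For large $n$, let $u_n$ be a global solution given by Theorem 1, with $k=0$, for the datum $u^{\rm in}+g\mathbf 1_{S_1\cap(n,\infty)}$. These data converge to $u^{\rm in}$ in $X_0\cap X_1$. We show that

$$f(t)=\int_{S_1}xu_n(t,x)\,dx$$

has a positive lower bound independent of $n$, for small $t>0$. In Steps 1–3, moments refer to $u_n$ and constants are independent of $n$. Put $\ell(t)=t^{-1/(\lambda-1)}$.

*Step 1: little mass arrives at sizes much smaller than $\ell(t)$.* For $p\in\{a,b\}$ we have $M_p\le C\ell^{p-1}$. This is clear if $p=1$. If $p>1$, Lemma 9, (7), (K) and Hölder's inequality give

$$M_p'\le-cM_\lambda M_p\le-cM_p^{1+(\lambda-1)/(p-1)},$$

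and the bound follows by integration.

Fix $t>0$ and $0<\delta\le1$, and let $R=\delta\ell(t)$. Fragments smaller than $R$ have parents smaller than $8R$. Therefore

$$\begin{aligned}\int_0^Rx\big(u_n(t)-u_n(0)\big)_+dx&\le\int_0^t\!\!\int_0^{8R}xr_nu_n\le C\int_0^t(R^aM_b+R^bM_a)\,d\tau\\&\le C(\delta^a+\delta^b)\le K\delta.\end{aligned}\tag{20}$$

We take the constant $K$ larger than the masses of all the $u_n$.

*Step 2: growth of $f$.* By Lemma 9, the gain and loss terms are bounded in $X_1$ on compact subintervals of $(0,\infty)$. Testing with $x\mathbf 1_{S_1}$ shows that $f$ is locally absolutely continuous there, with

$$f'=\iint_{S_0\times S_1}x\,\Phi\,u_nu_n\ge0.\tag{21}$$

For $\ell(t)\ge3$, put $\phi(t)=c_0(\log\ell(t))^{-\gamma}$. Define $t_n$ by $\ell(t_n)=n$. By (19), $f(t_n)\ge f(0)\ge4\phi(t_n)$.

Consider $t\ge t_n$ with $\ell(t)\ge3$, and choose $\delta=f(t)/(2K)$ in (20). Then $R\le\ell(t)\le n$, so $u_n(0)$ vanishes on $S_1\cap(0,R)$. By (19) and (20), at time $t$:

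* the mass in $S_1\cap(R,\infty)$ lies between $f/2$ and $f$;
* the total mass in $(R,\infty)$ is at least $4\phi-f/2$.

Suppose that $\phi\le f\le2\phi$ at this time. Then the mass in $S_0\cap(R,\infty)$ is at least $4\phi-3f/2\ge\phi$. For $x,y>R$,

$$x\Phi(x,y)\ge\kappa^{-1}R^{\lambda-1}xy=\kappa^{-1}\delta^{\lambda-1}t^{-1}xy .$$

So (21) gives $f'\ge c\,\phi^{\lambda+1}/t$ at almost every such time.

*Step 3: comparison.* We have $\phi'=C\phi^{1+1/\gamma}/t$, with $1/\gamma>\lambda$ and $\phi(0+)=0$. Hence there is $\bar t>0$, independent of $n$, such that $f'\ge2\phi'$ at almost every $t\in[t_n,\bar t]$ where $\phi\le f\le2\phi$. Since $f(t_n)>2\phi(t_n)$, the function $f-2\phi$ cannot become negative. Thus $f\ge2\phi$ on $[t_n,\bar t]$.

*Step 4: the limit.* By Lemma 7 and Proposition 8, a subsequence of $u_n$ converges weakly to a solution $\tilde u$ on $[0,\bar t]$ with datum $u^{\rm in}$. Theorem 1 extends it to a global solution. Since $t_n\to0$,

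$$\int_{S_1}x\tilde u(t,x)\,dx\ge2\phi(t)>0\qquad(0<t\le\bar t).$$

So $\tilde u$ differs from the first solution. ∎

## 7. Proof of Theorem 4

Let $u$ be the solution on $[0,T_*)$ given by Theorem 1 with $k=a$. Since $a<1$, it is unique by Theorem 3.

*Finite lifespan.* If $b=0$, then (7) gives $M_0'\ge cM_0^2$, so $T_*<\infty$. If $b>0$, then $a<1-b<1$. By (7), (K) and Hölder's inequality,

$$M_{1-b}'\ge c\rho M_a\ge cM_{1-b}^{(1-a)/b}.$$

The exponent exceeds $1$. Hence $T_*<\infty$ and

$$M_{1-b}(t)\le C(T_*-t)^{-b/(1-\lambda)}.\tag{22}$$

In both cases $M_a\to\infty$ at $T_*$ by Theorem 1. By Theorem 2, the solution cannot be continued beyond $T_*$.

*Shattering.* The indices $2a$, $b$ and $\lambda$ lie in $[a,1]$. So (7) and interpolation between $M_a$ and $M_1$ give

$$M_a'\le C(M_{2a}M_b+M_\lambda M_a)\le CM_a^{1+(1-\lambda)/(1-a)}.$$

Integrating from $t$ to $T_*$, we get

$$M_a(t)\ge c(T_*-t)^{-(1-a)/(1-\lambda)}.\tag{23}$$

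In particular $\int_0^{T_*}M_a=\infty$. On the other hand, (5) and $r\ge\kappa^{-1}x^bM_a$ give

$$\int_0^{T_*}M_a(t)\big[H(t,R)-H(t,R/\theta)\big]\,dt<\infty .$$

The monotone limits $H_*(R)=\lim_{t\uparrow T_*}H(t,R)$ must therefore satisfy $H_*(R)=H_*(R/\theta)$. Consequently $H_*(R)\le H(0,R\theta^{-j})$ for every $j$, and so $H_*(R)=0$.

*The rate.* Let $b>0$ and $t\ge T_*/2$. Apply (14) with $p=2$ and $q=1$ on the interval $[2t-T_*,t]$, taking $\mu=M_a(2t-T_*)$. By (23),

$$M_2(t)\le C(T_*-t)^{1/(1-\lambda)}.$$

The matching lower bound follows from (22) and Hölder's inequality $\rho^{1+b}\le M_{1-b}M_2^b$. ∎

**Questions left open.** For $a>1$, Theorem 3 does not identify the least moment that guarantees uniqueness. The counterexample uses a daughter distribution that depends on the partner, so it does not decide uniqueness for self-similar $\beta$ and finite-mass data when $a\ge1$.

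## References

[A] M. Ali, *On a class of continuous collision-induced breakage equation*, arXiv:2605.29619 (2026).

[AGL] M. Ali, A. K. Giri, Ph. Laurençot, *The discrete collision-induced breakage equation with mass transfer: well-posedness and stationary solutions*, SIAM J. Math. Anal. 56 (2024), 2915–2937.

[AL] M. Ali, Ph. Laurençot, *Global solutions to the discrete nonlinear breakage equations without mass transfer*, arXiv:2507.06685 (2025).

[DTW] R. Dascaliuc, E. A. Thomann, E. C. Waymire, *Stochastic explosion and non-uniqueness for α-Riccati equation*, J. Math. Anal. Appl. 476 (2019), 53–85; errata, arXiv:2303.05482.

[EP] M. H. Ernst, I. Pagonabarraga, *The nonlinear fragmentation equation*, J. Phys. A 40 (2007); arXiv:cond-mat/0703571.

[GJL] A. K. Giri, R. G. Jaiswal, Ph. Laurençot, *The continuous collision-induced nonlinear fragmentation equation with non-integrable fragment daughter distributions*, J. Differential Equations 403 (2024), 235–271; arXiv:2401.10575.

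[GL] A. K. Giri, Ph. Laurençot, *Existence and non-existence for the collision-induced breakage equation*, SIAM J. Math. Anal. 53 (2021); arXiv:2012.14658.

[JG] R. G. Jaiswal, A. K. Giri, *Mass-conserving weak solutions to the continuous nonlinear fragmentation equation in the presence of mass transfer*, arXiv:2411.15561 (2024).

[Ka] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984), 471–480.

[S] I. W. Stewart, *A global existence theorem for the general coagulation–fragmentation equation with unbounded kernels*, Math. Methods Appl. Sci. 11 (1989), 627–648.
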